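\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\mathbb{D}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Bsp}[Le]{Example}

\title{Test module filtrations for wildly ramified unit $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35; Secondary 14F10, 11S15}

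\begin{document}

\begin{abstract}
We compare the test module filtration of an arbitrary unit $F$-crystal on the complement of a hypersurface with a $V$-filtration that extends Stadnik's. The $V$-filtration is always dual to the test module filtration of the dual crystal. Along an $F$-pure hypersurface the two filtrations agree at all indices if and only if the crystal is tame. St\"abler had proved the ``if'' part for smooth hypersurfaces and indices $\geq -1$.

In the wild case we bound the distance between the two filtrations from above and from below by multiples of the largest ramification slope. The constants are optimal in every characteristic, dimension and rank. We also decide, for every unit $F$-module that has a super-specializing $V$-filtration, whether it agrees with the test module filtration.
\end{abstract}

\maketitle

\section*{Introduction}

Over the complex numbers a theorem of Budur and Saito (\cite{BudurSaito}) recovers the multiplier ideals of a hypersurface from the $V$-filtration of Kashiwara and Malgrange. Both objects have counterparts in characteristic $p>0$. Let $R$ be a smooth domain of dimension $d$ over an algebraically closed field, let $f \in R$, and let $\M$ be a unit $F$-crystal on $D(f)$, which amounts to an \'etale $\mathbb{F}_p$-local system. We regard $\M$ as an $R$-module. Stadnik (\cite{Stadnik}) gave axioms for a $V$-filtration of $\M$, and he constructed it when $f$ is smooth and $\M$ is tame. St\"abler extended Blickle's test module filtration (\cite{Blickle}) to $\M \otimes \omega_R$. For smooth $f$ and tame $\M$ he proved in \cite[Theorem 5.23]{St17} that
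\begin{equation}\label{star}\tag{$\ast$}
V^t\M \otimes \omega_R = \tau(\M \otimes \omega_R, f^{t+1-\eps})
\end{equation}
for $t \geq -1$, and that $Gr^0_V$ corresponds to $Gr^1_\tau$. Test modules have since been made functorial (\cite{BS}), and their jumping numbers have been related to Bernstein-Sato roots in growing generality (\cite{St19}, \cite{Takeuchi}). To our knowledge the comparison \eqref{star} has not been extended.

Here we drop the hypotheses on $f$, on $\M$ and on $t$. Every $\M$ has a filtration $V^t\M$ that measures the growth of poles under Frobenius, and it equals Stadnik's whenever the latter exists. We first show (Theorem \ref{Duality}) that for all $f$, $\M$ and $t$
\[ V^{-t}\M^\vee = \Hom_R(\tau(\M \otimes \omega_R, f^t), \omega_R). \]
Our main result (Theorem \ref{Main}) determines how far \eqref{star} is from being true. Let $f$ be reduced, with $F$-pure threshold $\fpt(f)$. Let $r$ be the rank of $\M$ and let $\lambda$ be its largest logarithmic ramification slope, in the sense of Abbes and Saito, at the generic points of $V(f)$. Then there is a smallest number $c$ such that
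\[ V^{t+1-\fpt(f)}\M \otimes \omega_R \;\subseteq\; \tau(\M \otimes \omega_R, f^{t+1-\eps}) \;\subseteq\; V^{t-c}\M \otimes \omega_R \quad\text{for all } t, \]
and it satisfies
\[ \frac{\lambda}{p} \;\leq\; c \;\leq\; \gamma\,\lambda \;\leq\; d\,(1-r^{-1/d})\,\lambda. \]
Here $\gamma$ is the maximum of $\sum_{i=1}^d\sum_{j \geq 1} b_{ij}p^{-j}$ over all integers $0 \leq b_{ij} < p$ with $\prod (b_{ij}+1) \leq r$. Both $1/p$ and $\gamma$ are attained, for all $p$, $d$ and $r \geq 2$ (Proposition \ref{Sharp}). In particular, if $R/(f)$ is $F$-pure, for instance if $f$ is smooth or has normal crossings, then \emph{\eqref{star} holds for all $t$ if and only if $\M$ is tame}. For smooth $f$ and $t>-1$ the same criterion holds for every unit $F$-module that admits a super-specializing $V$-filtration (Theorem \ref{AllModules}). Finally, at a generic point of $V(f)$ the pieces $Gr^0_V$ and $Gr^1_\tau$ compute the invariants and the coinvariants of inertia (Proposition \ref{Graded}).

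One might hope for exact statements in place of the duality and of the inequalities. The two obvious candidates are false. The test module need not be the dual of $V^{-t}\M^\vee$, even for smooth $f$ (Example \ref{NotReflexive}), and $c$ is not determined by the local monodromy representation together with its logarithmic ramification filtration (Example \ref{NoFormula}).

Section \ref{SecReview} collects the facts on test modules that we use. In Section \ref{SecV} we construct the $V$-filtration and prove the duality. Over $k((x))$ with $k$ finite, the lattices $V^0$, $V^\eps$, $\tau(f^0)$ and $\tau(f^{-\eps})$ are Colmez's $D^+$, $D^{++}$, $D^\natural$ and $D^\sharp$, and for these four the duality is known (\cite[Chapter II]{Colmez}). The lattice $V^0$ is also the tuning module of Wood and Yasuda (\cite{WoodYasuda}).

The bounds are proved in Section \ref{SecLocal}. We show that $c$ and $\lambda$ both measure the growth of the pole orders of the divided power Euler operators on $\M$. For $c$ the operators are counted by their level, and for $\lambda$ by their order. From this point of view the equivalence of $c=0$ and $\lambda=0$ is a form of Kindler's theorem that a stratified bundle with finite monodromy is regular singular if and only if it is tame (\cite{Kindler}). The description of $\lambda$ as a radius of convergence is known in substance (\cite{AS2}, \cite{Xiao}), and we prove the version that we need. The rank enters through an argument adapted from the $p$-adic criterion for order sequences of linear systems (see \cite{SV}). Section \ref{SecComparison} contains the global results.

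\subsection*{Conventions}
From now on $R$ is any regular domain essentially of finite type over an $F$-finite field of characteristic $p$, and $f \in R$ is a non-zero non-unit. We define $d$ by $[Q(R):Q(R)^p]=p^d$, and we write $\omega=\omega_R$ and $q = p^e$. Filtrations are decreasing and indexed by $\mathbb{R}$. All that occur are discrete with rational jumps, so one may equally index them by $\mathbb{Q}$. A formula containing $\eps$ is meant for all sufficiently small $\eps>0$. For $\alpha,\beta \in \mathbb{N}^d$ we put $|\alpha|=\sum \alpha_i$ and $\binom{\beta}{\alpha}=\prod\binom{\beta_i}{\alpha_i}$, and we write $[q]=\{0,\ldots,q-1\}^d$. References to \cite{St17} follow the arXiv numbering.

\section{Unit $F$-crystals and test modules}\label{SecReview}

A \emph{unit $F$-module} is an $R$-module $\N$ with a $p$-linear map $F$ whose linearization $F^\ast\N \to \N$ is bijective. We always assume that it has a root, that is, a finitely generated submodule $N \subseteq R\cdot F(N)$ with $\N=\bigcup_e R \cdot F^e(N)$. It is a \emph{unit $F$-crystal} if it is finitely generated, and then it is projective. See \cite{EK} for these notions.

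The invertible module $\omega$ carries the Cartier operator $\kappa\colon F_\ast\omega\to\omega$, and the adjoint maps $\omega \to \Hom_R(F^e_\ast R,\omega)$ are bijective. The module $\N\otimes\omega$ is a Cartier module via
\begin{equation}\label{Projection}
\kappa^e(F^e(m)\otimes\eta)=m\otimes\kappa^e(\eta).
\end{equation}
Its test modules $\tau^t=\tau(\N\otimes\omega,f^t)$ are those of the coherent Cartier submodule $N\otimes\omega$, for any root $N$ (\cite[Theorem 2.8, Definition 3.10]{St17}).

We only need the case that $\N_f$ is a crystal over $R_f$. Then $\N_f \otimes \omega$ is $F$-regular, and for $t>0$ the definitions of $\tau^t$ in \cite{Blickle} and \cite{BS} agree. For $t>0$ the following hold (\cite[Proposition 4.16, Corollary 4.19, Theorem 4.21]{Blickle}, \cite[Section 1]{St17}, \cite[Lemma 2.1]{St19}).
\begin{enumerate}
\item[(T1)] The $\tau^t$ are finitely generated and $(\tau^t)_f=\N_f\otimes\omega$. They form a discrete right-continuous filtration with rational jumps.
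\item[(T2)] $f\tau^t=\tau^{t+1}$.
\item[(T3)] $\kappa(\tau^{pt})=\tau^t$.
\end{enumerate}
If $\N=\N_f$, then the filtration is extended to all $t$ by means of (T2) (\cite[Definition 3.6]{St17}), and (T1)--(T3) hold for all $t$. We put $Gr^t_\tau=\tau^{t-\eps}/\tau^t$. The piece $Gr^1_\tau$ is a Cartier module via $\kappa f^{p-1}$.

\begin{Le}\label{AnyLattice}
Let $N\subseteq\N\otimes\omega$ be a finitely generated submodule with $N_f=\N_f\otimes\omega$. Let $s$ be a real number that is not a jump of $\tau$, with $s>0$ unless $\N=\N_f$. If $n_e$ are integers with $n_e/p^e\to s$, then $\kappa^e(f^{n_e}N)=\tau^s$ for $e\gg0$.
\end{Le}
\begin{proof}
Choose $a$ with $f^a\tau^1\subseteq N$ and $f^aN\subseteq\tau^1$. For $e\gg0$, (T2) and (T3) give
\[\tau^{(n_e+1+a)/q}\subseteq\kappa^e(f^{n_e}N)\subseteq\tau^{(n_e+1-a)/q},\]
and $\tau$ is constant near $s$.
\end{proof}

In particular, test modules commute with localization. The $F$-pure threshold $\fpt(f)$ is the smallest $t$ with $\tau(\omega,f^t)\neq\omega$. By Fedder's criterion (\cite{Fedder}) the ring $R/(f)$ is $F$-pure if and only if $\kappa(f^{p-1}\omega)=\omega$. Since $(\kappa f^{p-1})^e\omega=\tau(\omega,f^{1-1/q})$, this is equivalent to $\fpt(f)=1$.

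For the rest of the paper $\M$ is a unit $F$-crystal over $R_f$, regarded as an $R$-module. Its dual $\M^\vee=\Hom_{R_f}(\M,R_f)$ is a crystal with $\langle F\varphi,Fm\rangle=\langle\varphi,m\rangle^p$. By \eqref{Projection} we have
\begin{equation}\label{Transpose}
\langle\varphi,\kappa^e\xi\rangle=\kappa^e\langle F^e\varphi,\xi\rangle \quad\text{for } \varphi\in\M^\vee,\ \xi\in\M\otimes\omega.
\end{equation}
We define submodules $T^t=T^t\M$ of $\M$ by
\[ T^t\M\otimes\omega=\tau(\M\otimes\omega,f^{t+1-\eps}), \]
so that \eqref{star} reads $V^t=T^t$.

Suppose that $R$ is local and that $R/(f)$ is regular. Then $R$ has a $p$-basis $x_1=f,x_2,\ldots,x_d$, consisting of a regular system of parameters and of lifts of a $p$-basis of the residue field. Every $m\in\M$ is uniquely of the form
\[ m=\sum_{\beta\in[q]}x^\beta F^e(m_\beta). \]
We call the $m_\beta \in \M$ the \emph{components} of $m$ of level $e$.

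\begin{Le}\label{Components}
In this situation the following hold, and they remain true after tensoring with the completion of $R$.
\begin{enumerate}[(a)]
\item $T^t$ is generated by the components of the elements of $T^{qt+q-1}$.
\item If $m\in T^s$, then $m_\beta\in T^{(s-\beta_1)/q}$.
\end{enumerate}
\end{Le}
\begin{proof}
We have $\kappa^e(m\otimes\eta)=\sum_\beta m_\beta\otimes\kappa^e(x^\beta\eta)$, and $\eta\mapsto(\kappa^e(x^\beta\eta))_\beta$ is a bijection $\omega\to\omega^{[q]}$. So (a) is a restatement of (T3). The components of a multiple of $m$ are linear combinations of those of $m$. Hence it suffices to use generators of $T^{qt+q-1}$, and (a) passes to the completion. Part (b) follows from (a), since $m_\beta$ is a component of $x_1^{q-1-\beta_1}m\in T^{s-\beta_1+q-1}$.
\end{proof}

\section{Extending the $V$-filtration}\label{SecV}

In this section we attach a $V$-filtration to every crystal and express it through test modules. A \emph{lattice} in $\M$ is a finitely generated $R$-submodule $N$ with $N_f=\M$. We put $\ord_N(m)=\sup\{n\in\mathbb{Z}\mid m\in f^nN\}$. This is finite for $m\neq0$ by Krull's intersection theorem, and changing $N$ changes it by a bounded amount.

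The next proposition holds over any regular domain of characteristic $p$. Part (b) is a variant of Stadnik's uniqueness argument.

\begin{Prop}\label{VExists}
\begin{enumerate}[(a)]
\item The limit $\nu(m)=\lim_e p^{-e}\ord_N(F^em)$ exists and does not depend on $N$, and $\nu-\ord_N$ is bounded on $\M\setminus\{0\}$. We have $\nu(Fm)=p\nu(m)$ and $\nu(fm)=\nu(m)+1$. The sets
\[ V^t\M=\{m\in\M\mid\nu(m)\geq t\} \]
are lattices.
\item Let $W$ be a discrete left-continuous filtration of $\M$ by lattices with $fW^t=W^{t+1}$ and $F(W^t)\subseteq W^{pt}$. Put $Gr^t_W=W^t/W^{t+\eps}$. If all maps $F\colon Gr^t_W\to Gr^{pt}_W$ are injective, then $W=V$.
\end{enumerate}
\end{Prop}
\begin{proof}
The module $N'=R\cdot F(N)\cong F^\ast N$ is a lattice. Frobenius is faithfully flat, so $m\in f^nN$ if and only if $Fm\in f^{pn}N'$. Hence $|\ord_N(Fm)-p\ord_N(m)|\leq C$ for a constant $C$ and all $m \neq 0$. So the limit exists and differs from $\ord_N(m)$ by at most $C/(p-1)$. The remaining claims of (a) follow at once.

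In (b) the function $w(m)=\max\{t\mid m\in W^t\}$ differs from $\ord_{W^0}$ by less than $1$, and it satisfies $w(Fm)=pw(m)$. Therefore $w=\nu$.
\end{proof}

\begin{Theo}\label{Duality}
For every $f$, every $\M$ and every $t$, evaluation induces an isomorphism
\[ V^{-t}\M^\vee \cong \Hom_R(\tau(\M\otimes\omega,f^t),\omega). \]
\end{Theo}
\begin{proof}
By (T1) the right-hand side is $\{\varphi\in\M^\vee\mid\langle\varphi,\tau^t\rangle\subseteq\omega\}$.

A submodule $J\subseteq\omega_f$ lies in $\omega$ if and only if $\kappa^e(J)$ does. Indeed, suppose that $\kappa^e(J)\subseteq\omega$ and let $\eta\in J$. Then $a\mapsto\kappa^e(a\eta)$ lies in $\Hom_R(F^e_\ast R,\omega)$, so it is given by some $\eta'\in\omega$. The adjoint of $\kappa^e$ is injective over $R_f$, hence $\eta=\eta'$.

Now fix a lattice $N\subseteq\M\otimes\omega$ and consider the lattice $N'=\{\varphi\mid\langle\varphi,N\rangle\subseteq\omega\}$ in $\M^\vee$. By \eqref{Transpose} and the previous paragraph,
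\[ \langle\varphi,\kappa^e(f^nN)\rangle\subseteq\omega \iff \langle F^e\varphi,f^nN\rangle\subseteq\omega \iff \ord_{N'}(F^e\varphi)\geq-n. \]
Take $n=\lceil(t+\eps)q\rceil$ with $e\gg0$, so that $\kappa^e(f^nN)=\tau^t$ by Lemma \ref{AnyLattice}. If $\nu(\varphi)\geq-t$, then the last condition holds for $e\gg0$. Conversely, if the first condition holds, then $\nu(\varphi)\geq-t-\eps$ for all small $\eps$.
\end{proof}

Exchanging $\M$ and $\M^\vee$, we see that the $V^t\M$ are reflexive and commute with localization, and that $V$ is discrete and left-continuous with rational jumps. So $V$ is the unique filtration as in Proposition \ref{VExists} (b).

\begin{Prop}\label{Lower}
For all $t$ we have $V^{t+1-\fpt(f)}\M\subseteq T^t\M$.
\end{Prop}
\begin{proof}
Put $s=t+1-\fpt(f)$ and $n_e=\lceil(\fpt(f)-\eps)q\rceil$. By Lemma \ref{AnyLattice} we have $\omega=\kappa^e(f^{n_e}\omega)$ for $e\gg0$. As $F^e(V^s)\subseteq f^{\lfloor sq\rfloor}V^0$, formula \eqref{Projection} gives
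\[ V^s\otimes\omega\subseteq\kappa^e(f^{\lfloor sq\rfloor+n_e}\,V^0\otimes\omega). \]
By the same lemma the right-hand side is $\tau^{t+1-\eps}$ for $e\gg0$.
\end{proof}

\section{The defect and wild ramification}\label{SecLocal}

We now compare $V$ and $T$ at a generic point of the hypersurface. In this section $f$ is reduced, $\p$ is a minimal prime of $(f)$, and $\M$ has rank $r \geq 1$. Let $A=k[[x]]$ be the completion of $R_\p$, where $x=f$. Let $K$ be its fraction field and $v$ the valuation with $v(x)=1$. We fix a $p$-basis $x_1=x,x_2,\ldots,x_d$ as in Lemma \ref{Components}, so $x_2,\ldots,x_d$ are units.

Put $M=\M\otimes_RA$ and $T^tM=T^t\M\otimes_RA$. Tensoring with $A$ localizes the graded pieces of $V$ at $\p$, so $V^t\M\otimes_RA=V^tM$ by Proposition \ref{VExists} (b). The function $\nu$ on $M$ is a norm, by which we mean that $\nu(am)=v(a)+\nu(m)$, that $\nu(m+m')\geq\min(\nu(m),\nu(m'))$, and that $\nu(m)<\infty$ for $m \neq 0$. A second norm is $\nu^\ast(m)=\max\{t\mid m\in T^tM\}$. Any two norms on $M$ differ by a bounded function. Proposition \ref{Lower}, applied to $R_\p$, shows that $\nu\leq\nu^\ast$.

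\begin{Def}
The \emph{defect} of $\M$ at $\p$ is $c=c_\p=\max_{m\neq0}(\nu^\ast(m)-\nu(m))$. Equivalently, it is the smallest number with $T^tM\subseteq V^{t-c}M$ for all $t$.
\end{Def}

The maximum exists because the jumps of both filtrations have a common denominator.

For an additive map $\psi\colon M\to M$ we define the pole order
\[ \|\psi\|=\sup_{m\neq0}\,(\nu(m)-\nu(\psi m)). \]
Then $\|\psi\psi'\|\leq\|\psi\|+\|\psi'\|$ and $\|\psi+\psi'\|\leq\max(\|\psi\|,\|\psi'\|)$. For $\beta\in[q]$ let $\pi_\beta(m)=x^\beta F^e(m_\beta)$ be the projection onto $x^\beta F^e(M)$. For $\alpha\in[q]$ the Euler operator $x^\alpha\partial^{[\alpha]}$ acts on $M$ as
\[ \theta_\alpha=\sum_{\beta\in[q]}\binom{\beta}{\alpha}\pi_\beta. \]
By Lucas' theorem this does not depend on $q$. These operators are defined on every crystal over $K$, in particular on finite separable extensions of $K$. They satisfy the Leibniz rule $\theta_\alpha(am)=\sum_{\beta\leq\alpha}\theta_{\alpha-\beta}(a)\theta_\beta(m)$, and on $K$ they do not decrease $v$.

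\begin{Prop}\label{Level}
For every $q=p^e$ with $e \geq 1$ we have
\[ (q-1)c\;\leq\;\max_{\beta\in[q]}\|\pi_\beta\|=\max_{\alpha\in[q]}\|\theta_\alpha\|\;\leq\; qc. \]
\end{Prop}
\begin{proof}
The matrix of the $\binom{\beta}{\alpha}$ is unitriangular. So the two families of operators have the same $\mathbb{F}_p$-span, which gives the equality.

Let $m\in V^sM\subseteq T^sM$. By Lemma \ref{Components} (b) we have $\nu(m_\beta)\geq(s-\beta_1)/q-c$. Hence $\nu(\pi_\beta m)=\beta_1+q\nu(m_\beta)\geq s-qc$, which is the upper bound.

For the lower bound choose $t$ such that $T^tM$ contains an element with $\nu=t-c$. By Lemma \ref{Components} (a) there are $m\in T^{qt+q-1}M$ and $\beta$ with $\nu(m_\beta)\leq t-c$. Then $\nu(\pi_\beta m)\leq q-1+qt-qc$, whereas $\nu(m)\geq qt+q-1-c$.
\end{proof}

Next we bring in ramification. Let $\Lambda$ be the set of fixed vectors of $F$ in $M\otimes_KK^{\mathrm{sep}}$. It is an $\mathbb{F}_p$-vector space with $\Lambda\otimes K^{\mathrm{sep}}=M\otimes_K K^{\mathrm{sep}}$, and $M\mapsto\Lambda$ is an equivalence between crystals over $K$ and continuous Galois representations over $\mathbb{F}_p$ (\cite[Proposition 4.1.1]{Katz}). Let $L/K$ be the finite Galois extension cut out by $\Lambda$. Let $G\supseteq I\supseteq P$ be its Galois group, inertia group and wild inertia group.

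We use the following facts from \cite[Section 3.1, Proposition 3.15]{AS1}. Let $E/K$ be finite Galois with group $H$ and ring of integers $B=A[Z_1,\ldots,Z_s]/J$. Let $\Omega$ be a completed algebraic closure of $K$, and let $a>0$ be rational. Let $Y^a$ be the subdomain of the closed unit polydisc over $\Omega$ on which $v(g)\geq a$ for all $g\in J$.
\begin{enumerate}
\item[(R1)] The ramification group $H^a$ is trivial if and only if the points $\Hom_K(E,\Omega)$ of $Y^a$ lie in distinct connected components.
\item[(R2)] The logarithmic ramification groups satisfy $H^{a+1}\subseteq H^a_{\log}\subseteq H^a$, and $\bigcup_{a>0}H^a_{\log}$ is the wild inertia group.
\item[(R3)] If $K'/K$ is tame with ramification index $n$, then $\Gal(EK'/K')^{na}_{\log}=H^a_{\log}$.
\end{enumerate}

\begin{Def}
The \emph{slope} of $\M$ at $\p$ is $\lambda=\lambda_\p=\inf\{a>0\mid G^a_{\log}=1\}$. The \emph{Loewy length} $\ell=\ell_\p$ is the length of the socle filtration of $\Lambda$ as a representation of $P$. We call $\M$ \emph{tame at $\p$} if $P=1$.
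\end{Def}

Thus $1\leq\ell\leq r$, and tameness is equivalent to $\lambda=0$ and also to $\ell=1$. If $k$ is perfect, then $\lambda$ is the largest break in the upper numbering.

Let $m_1,\ldots,m_r$ be a basis of $M$ and $e_1,\ldots,e_r$ one of $\Lambda$, and write $m_i=\sum_jy_{ij}e_j$. The $y_{ij}$ generate $L$ over $K$, and $\theta_\alpha(m_i)=\sum_j\theta_\alpha(y_{ij})e_j$. Put $h_\alpha=-\min_{i,j}v(\theta_\alpha y_{ij})$. The Leibniz rule and the equivalence of norms give a constant $C$ with
\begin{equation}\label{halpha}
h_\alpha-C\leq\|\theta_\alpha\|\leq\max_{\beta\leq\alpha}h_\beta+C\quad\text{for all }\alpha.
\end{equation}
For a finite separable extension $E/K$ consider the Taylor expansion
\[ \Theta\colon E\longrightarrow E[[S_1,\ldots,S_d]],\qquad y\longmapsto\sum_\alpha\theta_\alpha(y)S^\alpha. \]
It is the unique ring homomorphism that lifts the identity and sends $x_i$ to $x_i(1+S_i)$.

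\begin{Le}\label{Order}
Let $\rho$ be the infimum of all $a>0$ such that $\Theta(y)$ converges on the polydisc $v(S_i)\geq a$ for every $y\in L$. Then
\[ \lambda=\rho=\limsup_{|\alpha|\to\infty}\frac{\|\theta_\alpha\|}{|\alpha|}. \]
\end{Le}
\begin{proof}
The elements whose expansion converges on a given polydisc form a ring containing $K$. So $\rho=\max(0,\limsup h_\alpha/|\alpha|)$. Moreover $\|\theta_\alpha\|\geq0$, because $\theta_\alpha$ has the eigenvalue $1$. The second equality now follows from \eqref{halpha}.

For the first equality let $E$, $H$, $B$ be as above and let $a>1$. Put $X_i=x_iS_i$, so that $\Theta(A)\subseteq A[[X_1, \ldots, X_d]]$. Let $\D$ be the polydisc $v(X_i)\geq a$ over $\Omega$. We claim that
\begin{equation}\label{NonLog}
H^a=1\iff\Theta(y)\text{ converges on }\D\text{ for all }y\in E.
\end{equation}
Since $a>1$, the function $\Theta(x)$ is a unit on $\D$. So $B\otimes_{A,\Theta}\mathcal{O}(\D)$ defines a finite \'etale covering $\widetilde\D\to\D$. Its fiber over $0$ is $\Hom_K(E,\Omega)$, and the formal section through $\sigma$ is obtained by applying $\sigma$ to the coefficients of $\Theta$. Hence the right-hand side of \eqref{NonLog} says that the points $\sigma$ lie in distinct components of $\widetilde\D$. By (R1) it suffices to show that two of these points lie in the same component of $\widetilde\D$ if and only if they lie in the same component of $Y^a$.

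Choose $\varpi\in\Omega$ with $v(\varpi)=a$. For $b\in A$ we have $\Theta(b)\equiv b$ modulo $\varpi$ on $\D$. So the $Z_i$ define a morphism $\widetilde\D\to Y^a$ that fixes every $\sigma$. This proves one implication.

For the other one choose a $p$-basis $b_1,\ldots,b_d$ of $B$. If $O$ is a $\varpi$-adically complete $\mathcal{O}_\Omega$-algebra, then the lifts to $O$ of a ring homomorphism $B\to O/\varpi$ correspond bijectively to the lifts of the images of the $b_i$. (Modulo $\varpi^q$ a lift is prescribed on $q$th powers, and $B$ is obtained from $B^q$ by freely adjoining $q$th roots of the $b_i^q$.) The same holds for $A$ and the $x_i$. Suppose that $\phi\colon B\to O$ lifts a homomorphism of $A$-algebras $B \to O/\varpi$. By uniqueness $\phi|_A$ is then $\Theta$ evaluated at $X_i=\phi(x_i)-x_i$, so $\phi$ defines a point of $\widetilde\D$ with values in $O[1/\varpi]$.

Apply this to the ring $O$ of power bounded functions on $Y^a$ and the tautological map $B\to O/\varpi$. We obtain a morphism $Y^a\to\widetilde\D$. It sends $\sigma$ to a homomorphism $\sigma'\colon B\to\mathcal{O}_\Omega$ congruent to $\sigma$ modulo $\varpi$. Apply it next to $O=\mathcal{O}_\Omega\langle U\rangle$ and $b_i\mapsto\sigma(b_i)+U(\sigma'(b_i)-\sigma(b_i))$. We obtain a morphism from the unit disc to $\widetilde\D$ whose image contains $\sigma$ and $\sigma'$. This proves the other implication, and hence \eqref{NonLog}.

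Now let $n$ be prime to $p$, and put $K_n=K(x^{1/n})$ and $H=\Gal(LK_n/K_n)$. Passing to the $p$-basis $x^{1/n},x_2,\ldots,x_d$ replaces $S_1$ by $(1+S_1)^{1/n}-1$. This substitution preserves every disc $v(S_1)\geq a$ with $a>0$, and $\Theta(x^{1/n})$ converges on these discs. So for $na>1$ the equivalence \eqref{NonLog} over $K_n$ says that $H^{na}=1$ if and only if $\Theta(L)$ converges for $v(S_1)\geq a-1/n$ and $v(S_2),\ldots,v(S_d)\geq a$. By (R2) and (R3) we have $H^{na+1}\subseteq G^a_{\log}\subseteq H^{na}$. If $a>\rho$, then $H^{na}=1$ for large $n$, so $G^a_{\log}=1$. If $G^a_{\log}=1$, then $\rho\leq a+1/n$ for all $n$. Hence $\lambda=\rho$.
\end{proof}

Proposition \ref{Level} and Lemma \ref{Order} already give $\lambda/p\leq c\leq d\lambda$. To find the optimal upper bound we show that few of the $\theta_\alpha$ matter. For $\alpha\in[q]$ write $\alpha_i=\sum_{j=0}^{e-1}\alpha_{ij}p^j$ with digits $0\leq\alpha_{ij}<p$.

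\begin{Le}\label{Rank}
The maximum of $\|\theta_\alpha\|$ over $\alpha\in[q]$ is attained at some $\alpha$ with $\prod_{i,j}(\alpha_{ij}+1)\leq r$.
\end{Le}
\begin{proof}
All indices in this proof lie in $[q]$, and $\prec$ denotes the lexicographic order on $\mathbb{N}^d$. The $\theta_\alpha$ form a basis of the ring spanned by the $\pi_\beta$. By the product rule for binomial polynomials, $\theta_\delta\theta_\beta$ is an $\mathbb{F}_p$-linear combination of the $\theta_\alpha$ with $\alpha\preceq\delta+\beta$. If $\delta+\beta \in [q]$, then $\theta_{\delta+\beta}$ occurs with coefficient $\binom{\delta+\beta}{\beta}$.

Fix $m\in M$ and put $N=\sum_\alpha A\,\theta_\alpha(m)$. This is a free $A$-module of rank at most $r$. By the Leibniz rule $N$ and $xN$ are stable under all $\theta_\alpha$. Put
\[ N_{\prec\alpha}=xN+\sum_{\alpha'\prec\alpha}A\,\theta_{\alpha'}(m), \]
and call $\alpha$ \emph{essential} if $\theta_\alpha(m)\notin N_{\prec\alpha}$. The $\theta_\alpha(m)$ with $\alpha$ essential give a basis of $N/xN$. So there are at most $r$ of them, and they generate $N$. In particular the minimum of $\nu(\theta_\alpha m)$ is attained at an essential $\alpha$.

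Suppose that $\binom{\alpha}{\beta}\not\equiv0$ modulo $p$ and that $\beta$ is not essential. By the Leibniz rule and the product rule, $\theta_{\alpha-\beta}$ maps $N_{\prec\beta}$ into $N_{\prec\alpha}$, and $\theta_{\alpha-\beta}\theta_\beta(m)\equiv\binom{\alpha}{\beta}\theta_\alpha(m)$ modulo $N_{\prec\alpha}$. So $\alpha$ is not essential. By Lucas' theorem there are $\prod(\alpha_{ij}+1)$ indices $\beta$ with $\binom{\alpha}{\beta}\not\equiv0$. Hence every essential $\alpha$ satisfies $\prod(\alpha_{ij}+1)\leq r$. As $m$ was arbitrary, the claim follows.
\end{proof}

\begin{Def}\label{Gamma}
For positive integers $d,r,\ell$ let $\gamma(d,r,\ell)$ be the maximum of $\sum_{i=1}^d\sum_{j\geq1}b_{ij}p^{-j}$ over all arrays of integers with
\[ 0\leq b_{ij}\leq p-1,\qquad\prod_{i,j}(b_{ij}+1)\leq r,\qquad\sum_{i,j}b_{ij}\leq\ell-1. \]
\end{Def}

\begin{Bem}\label{GammaBounds}
Moving the non-zero entries of a row to the left increases the sum, so the maximum exists. For $\ell=r$ the last condition follows from the second, and $\gamma(d,r,r)$ is the constant $\gamma$ of the introduction. Clearly $\gamma(d,r,\ell)\leq(\ell-1)/p$. We also have
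\[ \gamma(d,r,\ell)\leq d(1-r^{-1/d}). \]
Indeed, a row with $\prod_j(b_{ij}+1)=r_i$ contributes at most $1-1/r_i$. This follows by induction on its length from $(u-1/r')/p\leq1-1/(ur')$, which holds for $1\leq u\leq p$ and $r' \geq 1$. The inequality of arithmetic and geometric means gives $\sum 1/r_i\geq dr^{-1/d}$. The bound is an equality if $\ell=r$ is a power of $p^d$.
\end{Bem}

\begin{Theo}\label{Local}
We have $\lambda/p\leq c\leq\gamma(d,r,\ell)\,\lambda$. In particular, $c=0$ if and only if $\M$ is tame at $\p$, and $c=\lambda/p$ if $\ell=2$.
\end{Theo}
\begin{proof}
Given $\alpha\neq0$, let $q$ be minimal with $\alpha\in[q]$. Then $q\leq p|\alpha|$, so $\|\theta_\alpha\|\leq pc|\alpha|$ by Proposition \ref{Level}. Lemma \ref{Order} gives $\lambda\leq pc$.

For the upper bound we first note that a tame crystal $M'$ over $K$ has a norm for which all $\theta_\alpha$ have pole order at most $0$. Indeed, $M'$ embeds, compatibly with $F$, into a direct sum of copies of $E=k'((x^{1/n}))$, where $k'/k$ is finite separable and $n$ is prime to $p$. The decomposition $E=\bigoplus_\beta x^\beta E^q$ is, up to order, the one given by the $p$-basis $x^{1/n},x_2,\ldots,x_d$ of the ring of integers of $E$. So the $\pi_\beta$ do not decrease $v$ on $E$, and we take the induced norm.

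The socle filtration of $\Lambda$ under $P$ is $G$-stable, and the $p$-group $P$ acts trivially on its graded pieces. It corresponds to a chain of subcrystals $0=M_0\subset\cdots\subset M_\ell=M$ with tame quotients. Choose a $K$-linear splitting $M\cong\bigoplus_s M_s/M_{s-1}$ and give $M$ the direct sum of norms as above. Let $\|\cdot\|'$ be the pole order for this norm. It differs from $\|\cdot\|$ by a bounded amount.

Let $\theta_{ij}$ be the Euler operator whose index is $p^j$ times the $i$th unit vector. Write $\theta_{ij}=\theta'_{ij}+u_{ij}$, where $\theta'_{ij}$ is the direct sum of the corresponding operators on the $M_s/M_{s-1}$. Then $\|\theta'_{ij}\|'\leq0$ and $u_{ij}(M_s)\subseteq M_{s-1}$. Fix $a>\lambda$. By Lemma \ref{Order} there is $C\geq0$ with $\|u_{ij}\|'\leq ap^j+C$ for all $i,j$.

Let $\alpha\in[q]$ be as in Lemma \ref{Rank}. On $x^\beta F^e(M)$ the operator $\theta_{ij}$ is multiplication by the $j$th digit of $\beta_i$. So Lucas' theorem gives
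\[ \theta_\alpha=\prod_{i,j}\frac{1}{\alpha_{ij}!}\prod_{n=0}^{\alpha_{ij}-1}\bigl((\theta'_{ij}-n)+u_{ij}\bigr). \]
Multiply this out, and consider a term in which $u_{ij}$ occurs $n_{ij}\leq\alpha_{ij}$ times. It vanishes if $\sum n_{ij}\geq\ell$. Otherwise the array $b_{i,e-j}=n_{ij}$ satisfies the conditions of Definition \ref{Gamma}, and the term has pole order at most
\[ a\sum_{i,j}n_{ij}p^j+\ell C\leq aq\,\gamma(d,r,\ell)+\ell C. \]
By Proposition \ref{Level} we get $(q-1)c\leq aq\,\gamma(d,r,\ell)+C'$ with $C'$ independent of $q$. Now let $q\to\infty$ and then $a\to\lambda$.
\end{proof}

\begin{Prop}\label{Sharp}
Let $k_0$ be algebraically closed, $R=k_0[x_1,x_2^{\pm1},\ldots,x_d^{\pm1}]$ and $f=x_1$. For all $r,\ell\geq2$ there is a crystal over $R_f$ of rank $r$ and Loewy length at most $\ell$ with $\lambda=1$ and $c=\gamma(d,r,\ell)$. Taking $\ell=2$, we see that the lower bound of Theorem \ref{Local} is also attained in every rank $r\geq2$.
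\end{Prop}
\begin{proof}
For $w\in R_f$ and $0\leq b<p$ let $J(w,b)$ be the $R_f$-span of $1,z,\ldots,z^b$ in $R_f[z]/(z^p-z-w)$. Since $F(z^n)=(z+w)^n$, this is a crystal. Put $w_1=1/x_1$ and $w_i=x_i/x_1$ for $i\geq2$. Let $(b_{ij})$ be an array that attains $\gamma=\gamma(d,r,\ell)$, say with $b_{ij}=0$ for $j>s$. For constants $a_{ij}\in k_0$, to be chosen below, put
\[ \M=\bigotimes_{i \leq d,\, j\leq s}J(a_{ij}w_i,b_{ij}), \]
and write $z_{ij}$ for the variable of the factor $(i,j)$. The rank of $\M$ is at most $r$. The filtration by total degree has trivial graded pieces, so the Loewy length is at most $1+\sum b_{ij}\leq\ell$. If $z^p-z=w=a_{ij}w_i$, then
\begin{equation}\label{ASTaylor}
\Theta(z)=z-\sum_{n\geq0}(\Theta(w)-w)^{p^n}.
\end{equation}
This converges on the polydisc of Lemma \ref{Order} whenever $a>1$. Hence $\lambda\leq1$.

It suffices to achieve $c\geq\gamma$. Theorem \ref{Local} then forces $c=\gamma$ and $\lambda=1$, and adding trivial summands adjusts the rank. Let $e\geq s$. In $m=\prod z_{ij}^{b_{ij}}$ substitute
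\[ z_{ij}=z_{ij}^q-\sum_{n=1}^e(a_{ij}w_i)^{p^{e-n}} \]
and multiply out. Every term lies in $w_1^{n_1}\cdots w_d^{n_d}F^e(M)$, where $n_i$ is a sum of at most $B_i=\sum_jb_{ij}$ powers of $p$. These subspaces depend only on the $n_i$ modulo $q$, and they are the $x^\beta F^e(M)$ in another order. Let $\pi$ be the projection onto the one with exponents $N_i=\sum_jb_{ij}p^{e-j}$.

If $n_i\equiv N_i$ modulo $q$, then the $p$-adic digit sum of $n_i$ is at least $B_i$. This is possible only if $n_i$ is a sum of exactly $B_i$ powers of $p$, among which $p^{e-n}$ occurs $b_{in}$ times. Therefore
\[ \pi(m)=\pm\prod_{i=1}^d g_i^{\,p^{e-s}}w_i^{N_i}, \]
where $g_i$ is the coefficient of $\prod_nY_n^{b_{in}}$ in $\prod_j\bigl(\sum_{n=1}^sa_{ij}^{p^{s-n}}Y_n\bigr)^{b_{ij}}$. This coefficient is a polynomial over $\mathbb{F}_p$ in the $a_{ij}$ that does not depend on $e$. As $b_{ij}<p$, it contains the monomial $\prod_ja_{ij}^{b_{ij}p^{s-j}}$ with coefficient $1$. So we can choose the $a_{ij}$ such that no $g_i$ vanishes. Then $\nu(\pi m)=-\sum N_i=-q\gamma$. Proposition \ref{Level} gives $qc\geq q\gamma+\nu(m)$ for all $e\geq s$, hence $c\geq\gamma$.
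\end{proof}

\begin{Bsp}\label{NoFormula}
Keep this notation with $d=2$, choose $a\in k_0\setminus\mathbb{F}_p$, and put
\[ \M_1=J(w_1,p-1)\otimes J(aw_1,p-1),\qquad\M_2=J(w_1,p-1)\otimes J(w_2,p-1). \]
In both cases $\Lambda$ is the regular representation of $G=(\mathbb{Z}/p)^2$. Every subextension of degree $p$ has the form $z^p-z=u/x_1$ with $0 \neq u\in k_0[x_2]$, and it has slope $1$ by \eqref{ASTaylor}. So the logarithmic ramification filtrations are the same. The proof above gives $c(\M_2)=2(p-1)/p\geq1$. On the other hand $\M_1$ is pulled back from the $x_1$-line. This does not change the defect, since $c=\lim_q q^{-1}\max_{\alpha\in[q]}h_\alpha$ by Proposition \ref{Level} and \eqref{halpha}. Hence $c(\M_1)\leq1-p^{-2}$ by Theorem \ref{Local} and Remark \ref{GammaBounds}. Yamamoto (\cite{Yamamoto}) found a similar phenomenon for the $v$-function of the wild McKay correspondence.
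\end{Bsp}

\section{The comparison of the two filtrations}\label{SecComparison}

We return to the global situation, with $f$ reduced. We call $\M$ \emph{tame} if it is tame at every minimal prime of $(f)$. For smooth $f$ this is the notion used in \cite{Stadnik} and \cite{St17}, as one sees by normalizing $R$ in the smallest Galois covering of $D(f)$ that trivializes $\M$. We need two lemmata. The first is a standard Frobenius splitting argument.

\begin{Le}\label{Projective}
If $R/(f)$ is $F$-pure and $V^t=T^t$ for all $t$, then all $V^t$ are projective.
\end{Le}
\begin{proof}
We may assume that $(R,\mathfrak{m})$ is local with $f \in \mathfrak{m}$, and that $\omega=R\eta_0$. Choose $\eta \in \omega$ with $\kappa^e(f^{q-1}\eta)=\eta_0$. Define $\psi\colon F^e_\ast\M\to\M$ by $\kappa^e(f^{q-1}m\otimes\eta)=\psi(m)\otimes\eta_0$. Then $\psi F^e=\id$, and $\psi(T^{qs})\subseteq T^s$ for all $s$ by (T2) and (T3).

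Let $i<\dim R$. The $V^s$ fall into finitely many isomorphism classes, and they are projective on $D(f)$. By local duality a single power $f^a$ kills all $H^i_{\mathfrak{m}}(V^s)$. For large $q$ we have $V^{t-a/q}=V^t$, and the identity of $V^t$ factors as
\[ V^t\xrightarrow{F^e}F^e_\ast V^{qt}=F^e_\ast(f^aV^{qt-a})\subseteq F^e_\ast V^{qt-a}\xrightarrow{\psi}V^t. \]
The inclusion induces zero on $H^i_{\mathfrak{m}}$. So $V^t$ has maximal depth and is free.
\end{proof}

\begin{Le}\label{Pairing}
If all $\tau^t$ are projective, then evaluation induces isomorphisms
\[ Gr^{t+1}_\tau(\M\otimes\omega)\cong\Hom_R(Gr^{-t}_V\M^\vee,\omega/f\omega). \]
For $t=0$ the Cartier structure on the left is the transpose of $F$, in the sense that $\langle\varphi,\kappa f^{p-1}\xi\rangle=\kappa f^{p-1}\langle F\varphi,\xi\rangle$.
\end{Le}
\begin{proof}
By Theorem \ref{Duality} each $V^{-s}\M^\vee$ is projective with $\omega$-dual $\tau^s$. So an element of the right-hand side lifts to a map $V^{-t}\M^\vee\to\omega$ that sends $V^{-t+\eps}\M^\vee$ into $f\omega$. Such maps are the elements of $\tau^t\cap f\tau^{t-\eps}=\tau^{t+1-\eps}$, and those that induce zero form $f\tau^t=\tau^{t+1}$. The last claim is \eqref{Transpose}.
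\end{proof}

\begin{Theo}\label{Main}
Let $f\in R$ be reduced and let $\M$ be a unit $F$-crystal of rank $r\geq1$ on $D(f)$. Put $c=\max_\p c_\p$, where $\p$ runs over the minimal primes of $(f)$.
\begin{enumerate}[(a)]
\item For all $t$ we have
\[ V^{t+1-\fpt(f)}\M\otimes\omega\subseteq\tau(\M\otimes\omega,f^{t+1-\eps})\subseteq V^{t-c}\M\otimes\omega. \]
The number $c$ is the smallest one with this property, and
\[ \max_\p\frac{\lambda_\p}{p}\leq c\leq\max_\p\gamma(d,r,\ell_\p)\lambda_\p. \]
\item The module $V^t\M\otimes\omega$ is the reflexive hull of $\tau(\M\otimes\omega,f^{t+1-\eps})$ for all $t$ if and only if $\M$ is tame.
\item Suppose that $R/(f)$ is $F$-pure. Then
\[ V^t\M\otimes\omega=\tau(\M\otimes\omega,f^{t+1-\eps})\quad\text{for all }t \]
if and only if $\M$ is tame. In this case these modules are projective, and for all $t$
\[ Gr^t_V\M\otimes\omega=Gr^{t+1}_\tau(\M\otimes\omega)\cong\Hom_R(Gr^{-t}_V\M^\vee,\omega/f\omega). \]
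\end{enumerate}
\end{Theo}
\begin{proof}
The first inclusion in (a) is Proposition \ref{Lower}. Since $V^s$ is reflexive, an inclusion $T^t\subseteq V^s$ can be tested after completing at the primes of height one. It is trivial at those that do not contain $f$. So $T^t\subseteq V^{t-a}$ holds for all $t$ if and only if $a\geq c_\p$ for all $\p$. The bounds are those of Theorem \ref{Local}.

Likewise, $V^t$ is the reflexive hull of $T^t$ for all $t$ if and only if all $c_\p$ vanish. By Theorem \ref{Local} this means that $\M$ is tame, which proves (b).

In (c) we have $\fpt(f)=1$, so (a) reads $V^t\subseteq T^t\subseteq V^{t-c}$ with $c$ minimal. Hence $V=T$ if and only if $c=0$. The remaining claims follow from Lemmata \ref{Projective} and \ref{Pairing}.
\end{proof}

\begin{Bem}
\begin{enumerate}[(a)]
\item For the trivial crystal we have $V^0=R$, and $R\subseteq T^{-a}$ holds if and only if $a\geq1-\fpt(f)$. So the shift in the first inclusion cannot be lowered, and \eqref{star} holds for all tame crystals if and only if $R/(f)$ is $F$-pure.
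\item In the setting of \cite[Theorem 5.23]{St17} the piece $Gr^0_V\M$ is a crystal over $R/(f)$, and $(\omega/f\omega,\kappa f^{p-1})$ is $\omega_{R/(f)}$ with its Cartier operator. By \eqref{Projection} the equality $Gr^0_V\M\otimes\omega=Gr^1_\tau$ then says that $Gr^1_\tau$ is the associated Cartier module. This recovers the second statement of that theorem.
\item It is asserted in \cite[Remark 5.20]{St17} that \eqref{star} can fail for tame crystals at indices $t\leq-1$. The example there has $p=3$ and the Cartier structure $\kappa x$ on $\omega_x$. Since $(\kappa x)^e=\kappa^ex^{(3^e-1)/2}$, Lemma \ref{AnyLattice} gives $\tau^t=x^{\lfloor t+1/2\rfloor}\omega$. So $\tau^{-\eps}$ is $\omega$ and not $x^{-1}\omega$, and the two modules compared there are equal.
\end{enumerate}
\end{Bem}

Next we identify the graded pieces of a wild crystal at a minimal prime $\p$ of $(f)$, with the notation of Section \ref{SecLocal}. The crystal attached to a finite-dimensional $k$-vector space $E$ with a $p$-linear map $F$ is $E_{\mathrm{st}}=\bigcap_ek\cdot F^e(E)$. Its Galois representation consists of the fixed vectors of $F$ in $E\otimes k^{\mathrm{sep}}$. The Cartier module $\Hom_k(E,\omega_k)$, with the transposed structure, maps onto $E_{\mathrm{st}}^\vee\otimes\omega_k$ with nilpotent kernel. So its crystal is $E_{\mathrm{st}}^\vee$.

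\begin{Prop}\label{Graded}
The crystals attached to $(Gr^0_V\M)_\p$ and to $Gr^1_\tau(\M\otimes\omega)_\p$ correspond to the invariants $\Lambda^I$ and to the coinvariants $\Lambda_I$, respectively.
\end{Prop}
\begin{proof}
Put $M'=M\otimes_Kk^{\mathrm{sep}}((x))$, so that $\Lambda^I$ is the set of fixed vectors of $F$ in $M'$. An injective $p$-linear map stays injective after a separable algebraic base change. By Proposition \ref{VExists} (b) we therefore have $Gr^0_VM'=Gr^0_VM\otimes_kk^{\mathrm{sep}}$. A non-zero fixed vector has $\nu=0$. On $V^\eps M'$ the map $1-F$ is bijective, with inverse $\sum_nF^n$. So $\Lambda^I$ maps bijectively onto the fixed vectors in $Gr^0_VM'$, which is the first claim. Lemma \ref{Pairing} applies over $R_\p$. It shows that $(Gr^1_\tau)_\p$ corresponds to the dual of $(\Lambda^\vee)^I$, which is $\Lambda_I$.
\end{proof}

Finally we treat unit $F$-modules $\N$ on which $f$ need not be invertible. Assume that $R/(f)$ is regular. A \emph{super-specializing $V$-filtration} on $\N$ (\cite{Stadnik}, \cite[Definition 5.1]{St17}) is an exhaustive, separated, discrete and left-continuous filtration $W$ with the following properties.
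\begin{enumerate}[(i)]
\item $W^0$ is finitely generated.
\item $fW^t=W^{t+1}$ for $t\neq-1$.
\item $F(W^t)\subseteq W^{pt}$.
\item If $Gr^t_W\neq0$, then $F^\ast_{R/(f)}Gr^t_W\to Gr^{pt}_W$ is bijective.
\item $f\colon Gr^t_W\to Gr^{t+1}_W$ is bijective for $t\neq-1$.
\end{enumerate}

\begin{Theo}\label{AllModules}
Let $R/(f)$ be regular and let $\N$ be any unit $F$-module with a super-specializing $V$-filtration $W$. Then $\M=\N_f$ is a crystal, and the image of $W^t$ in $\M$ is $V^t\M$. Moreover,
\[ W^t\otimes\omega=\tau(\N\otimes\omega,f^{t+1-\eps})\quad\text{for all }t>-1 \]
if and only if $\M$ is tame.
\end{Theo}
\begin{proof}
Let $\iota\colon\N\to\M$ be the localization map. By left-continuity (ii) also holds for $t=-1$. So $(W^t)_f$ does not depend on $t$. Hence $\M=(W^0)_f$ is a crystal, and the $\iota(W^t)$ are lattices. By (v) and separatedness, $\iota$ is injective on $W^t$ for $t>-1$. By (iv) and faithful flatness of Frobenius on $R/(f)$, the map $F$ is injective on all $Gr^t_W$. So it is injective on the graded pieces of $\iota(W)$ for $t\geq0$, and then for all $t$ by periodicity. Proposition \ref{VExists} (b) gives $\iota(W^t)=V^t$.

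By Lemma \ref{AnyLattice} the map $\iota$ sends $\tau(\N\otimes\omega,f^{t+1-\eps})$ onto $T^t\otimes\omega$ for $t>-1$. So the stated equality implies $V=T$, and then $\M$ is tame by Theorem \ref{Main}.

Conversely, let $\M$ be tame, so that $V=T$. Both sides of the claimed equality have the same image under $\iota$, and $\iota$ is injective on the left-hand side. It therefore suffices to prove the inclusion from right to left. We may localize at a prime containing $f$ and choose a $p$-basis as in Lemma \ref{Components}. Let $n\geq0$ be an integer and $m\in W^n$. By part (b) of that lemma the components of $\iota(m)$ lift to elements $\tilde m_\beta\in W^{(n-\beta_1)/q}$. The sum $\sum_\beta x^\beta F^e(\tilde m_\beta)$ lies in $W^n$ and has the same image as $m$, so it equals $m$. By \eqref{Projection} we obtain
\[ \kappa^e(f^nW^0\otimes\omega)\subseteq W^{(n+1)/q-1}\otimes\omega. \]
Take $n=\lceil(t+1-\eps)q\rceil$ with $e\gg0$. By Lemma \ref{AnyLattice} the left-hand side is $\tau(\N\otimes\omega,f^{t+1-\eps})$. The right-hand side lies in $W^{t-\eps}\otimes\omega=W^t\otimes\omega$.
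\end{proof}

We close with two wild examples along a smooth hypersurface. In both, $k_0$ is algebraically closed.

\begin{Bsp}
Let $R=k_0[x]$ and $f=x$. Let $\M$ be the $R_x$-span of $1,z,z^p$, where $z^{p^2}-z=1/x$. Then $\nu$ is the restriction of the valuation of $K(z)$. Its values $0$, $-1/p^2$, $-1/p$ on the basis are distinct modulo $\mathbb{Z}$. So every non-zero $Gr^t_V$ is one-dimensional, and $V$ is super-specializing. The representation $\Lambda$ consists of the affine $\mathbb{F}_p$-valued functions on $I=\mathbb{F}_{p^2}$. Thus $\ell=2$, $\lambda=1$ and $c=1/p$. Moreover $\dim\Lambda^I=1$ and $\dim\Lambda_I=2$. Hence Stadnik's filtration exists, but \eqref{star} fails, and the crystals of $Gr^0_V$ and $Gr^1_\tau$ have different ranks.
\end{Bsp}

\begin{Bsp}\label{NotReflexive}
Let $R=k_0[x,u]$, $f=x$ and $B=R[z]/(z^p-x^{2(p-1)}z-u^{p+1})$. Then $B_x$ is finite \'etale over $R_x$, so $\M=B_x$ is a crystal, and $\omega_B$ is a lattice in $\M\otimes\omega=\omega_{B_x}$. By Lemma \ref{AnyLattice} we have $\tau^0=\kappa^e(x^{\lceil\eps q\rceil}\omega_B)$ for $e\gg0$. The ring $B$ is regular away from the origin, so $\tau^0$ agrees with $\omega_B$ there. The equation of $B$ lies in $(x^p,u^p,z^p)$, so $\tau^0\subseteq\kappa(\omega_B)\neq\omega_B$ by Fedder's criterion. Thus $\omega_B/\tau^0$ is non-zero of finite length. Hence $\tau^0$ is not reflexive, and it is strictly contained in $\Hom_R(V^0\M^\vee,\omega)$.
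\end{Bsp}

\end{document}
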